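\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\FPT}{\ensuremath{\mathsf{FPT}}\xspace}
\newcommand{\Wone}{\ensuremath{\mathsf{W}[1]}\xspace}
\newcommand{\Wtwo}{\ensuremath{\mathsf{W}[2]}\xspace}
\newcommand{\ETH}{\ensuremath{\mathsf{ETH}}\xspace}
\newcommand{\setcover}{\textnormal{\textsc{SetCover}}\xspace}
\newcommand{\clique}{\textnormal{\textsc{Clique}}\xspace}

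\title{Tight Approximability of Parameterized Set Cover\\ for Every VC Dimension and Universe Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\gamma$-gap $k$-\setcover problem asks whether $k$ members of a set family cover its universe, under the promise that otherwise more than $\gamma k$ members are needed. Consider instances with $n$ sets, at most $\rho\log n$ elements and primal VC dimension at most $d$, where $\rho\le n$ and $d\le\log n$. We show that the approximation threshold for FPT algorithms is
\[
  \Theta_k(1+\lambda),\qquad \lambda:=\frac{d\log\rho}{\log n}.
\]

For the upper bound, a deterministic polynomial-time algorithm achieves ratio $2+\lambda k\log(60k)$. In particular it achieves $O(dk\log(2k))$ on every instance, whereas the standard guarantee is exponential in $d$. For the lower bound, ratio $\lambda/g(k)$ is \Wone-hard under randomized reductions, for every computable, nondecreasing, unbounded $g$. The bounds previously known in terms of $d$ were $d/\log d$ and $2^d$, and those in terms of $\rho$ differed by a factor $\log\log\rho$.

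The factor depending on $k$ cannot be removed from the algorithm. For every fixed $d$, ratio $\Omega(2^{d/2}/\sqrt d)$ is \Wone-hard under deterministic reductions. Exponential hardness in $d$ had rested on the Exponential Time Hypothesis.

These results settle the question of Lin and Zheng on hardness at logarithmic VC dimension: it holds for constant gaps, and it fails for gaps that grow with the input unless $\FPT=\Wone$. Under randomized reductions they also answer the question of those authors on the tight approximation ratio.
\end{abstract}

\section{Introduction}

An instance of \setcover is a family $\Scal$ of subsets of a finite universe $U$. Its optimum $\opt$ is the least number of members of $\Scal$ that together contain every element. Throughout, $n$ counts the sets and $\log$ is the binary logarithm.

The greedy algorithm comes within a factor $1+\ln|U|$ of the optimum~\cite{Joh74,Lov75}. No polynomial-time algorithm improves the leading constant unless $\mathsf P=\mathsf{NP}$~\cite{Fei98,DS14}.

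The hard instances behind that result have large optima. Parameterized approximation asks what changes when a cover of small size $k$ exists and the algorithm may spend time $f(k)\cdot(n+|U|)^{O(1)}$, with $f$ computable. Such algorithms are called \FPT. The corresponding decision problem, $\gamma$-gap $k$-\setcover, is to tell $\opt\le k$ from $\opt>\gamma k$.

\paragraph{Known lower bounds.}
Assuming $\FPT\ne\Wone$, constant ratios were excluded by Chen and Lin~\cite{CL16}. Ratios of the form $(\log n)^{1/\mathrm{poly}(k)}$ were excluded by Karthik, Laekhanukit and Manurangsi~\cite{KLM19}, with a better exponent due to Lin~\cite{Lin19}. Constant ratios are even \Wtwo-hard~\cite{LRSW23}. In 2026, Lin and Zheng~\cite{LZ26}, Guruswami and Ren~\cite{GR26}, and Karthik~\cite{Kar26} independently reached $\Omega_k(\log n/\log\log n)$. Lin and Zheng asked whether the last $\log\log n$ factor can be removed.

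\paragraph{Approximation versus universe size.}
When $|U|\le\rho\log n$, greedy choices followed by dynamic programming give ratio $\ln\rho+O(1)$. Lin and Zheng~\cite{LZ26} proved that ratio $\Omega(\log\rho/(k^2\log\log\rho))$ is \Wone-hard once $\rho\ge k^{\Omega(k^2)}$.

\paragraph{VC dimension.}
Here the known bounds are exponentially far apart. Write $d$ and $d^*$ for the primal and dual VC dimensions. Rounding by $\varepsilon$-nets gives ratio $O(d^*\log k)$~\cite{BG95,CCH09}. Since $d^*<2^{d+1}$, this is $O(2^d\log k)$. The hard instances of~\cite{LZ26} with gap $\gamma$ have $d=O(k^2\gamma\log(k\gamma))$, so they only exclude ratios of order $d/\log d$ for fixed $k$. This led Lin and Zheng to ask whether gap $\gamma$ is already \Wone-hard when $d=O_k(\log\gamma)$.

For constant $d$, Kundu, Saha, Saurabh and Upasana~\cite{KSSU26} showed that ratios below $2$ are \Wone-hard at $d=7$. They also excluded ratio $2^{o(d)}$ for the partial version of the problem. That second result assumes \ETH, whose refutation has since been announced~\cite{Ope26}.

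\subsection{Our Results}

One quantity governs all of these regimes. For instances with $n$ sets, at most $\rho\log n$ elements and primal VC dimension at most $d$, put
\[
  \lambda:=\frac{d\log\rho}{\log n}.
\]

\paragraph{An Algorithm with Ratio Linear in the VC Dimension.}

\begin{theorem}\label{thm:alg}
There is a deterministic algorithm with the following property. It receives integers $k\ge1$ and $n\ge2$ and an instance with at most $n$ sets and $\opt\le k$, and it runs in time $(k+n+|U|)^{O(1)}$. If $|U|\le\rho\log n$ and the primal VC dimension is at most $d$, where $\rho,d\ge1$, then it returns a cover of size at most
\[
  \bigl(2+\lambda k\log(60k)\bigr)\cdot k .
\]
\end{theorem}

Taking $n=\rho=\max\{2,|\Scal|,|U|\}$ gives ratio $2+dk\log(60k)$ on every instance. Suppose now that $d\le f(k)\log\gamma$. Then this ratio is below $\gamma$ as soon as $\gamma$ exceeds a suitable function of $k$. So, unless $\FPT=\Wone$, the hardness sought in~\cite{LZ26} is false for gaps that grow with the input.

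\paragraph{Matching Inapproximability.}

\begin{theorem}\label{thm:hard}
Let $g:\mathbb N\to\mathbb Q_{>0}$ be computable, nondecreasing and unbounded. Let $d=d(k,n)$ and $\rho=\rho(k,n)$ be \FPT-computable integer functions. Suppose that for some computable $n_*$ and all $n\ge n_*(k)$,
\[
  d\le\log n,\qquad k^2\le\rho\le n,\qquad \lambda\ge g(k).
\]
Then $\frac{\lambda}{g(k)}$-gap $k$-\setcover is \Wone-hard under randomized reductions on instances with $n$ sets, at most $\rho\log n$ elements, and primal and dual VC dimensions at most $d$.
\end{theorem}

The bound $d\le\log n$ holds for every family of $n$ sets, and it implies $\lambda\le\log\rho$. Hence $\lambda$ is bounded by a function of $k$ whenever $\rho<k^2$ or $\lambda<g(k)$. Theorems~\ref{thm:alg} and~\ref{thm:hard} therefore place the threshold at $\Theta_k(1+\lambda)$ for all $\rho\le n$. The table compares special cases with earlier work, omitting factors that depend only on $k$.

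\begin{center}
\begin{tabular}{l|c|c|c}
Instances & Earlier hardness & Earlier algorithm & Threshold\\ \hline
polynomial universe & $\log n/\log\log n$ & $\log n$ & $\log n$\\
$|U|\le\rho\log n$ & $\log\rho/\log\log\rho$ & $\log\rho$ & $\log\rho$\\
primal VC dimension $d$ & $d/\log d$ & $\min\{2^d,\log n\}$ & $d$\\
both restrictions & --- & $\min\{2^d,\log\rho\}$ & $1+d\log\rho/\log n$
\end{tabular}
\end{center}

The first row answers the question on the tight ratio in~\cite{LZ26}. It is the case $d=\lfloor\log n\rfloor$, $\rho=n$ of Theorem~\ref{thm:hard}, applied with $g/2$.

\begin{corollary}
For every $g$ as above, $\frac{\log n}{g(k)}$-gap $k$-\setcover is \Wone-hard under randomized reductions.
\end{corollary}

\paragraph{Fixed VC Dimension.}
The threshold is linear in $d$ only because we ignore factors depending on $k$. When $k$ is much larger than $d$, it is exponential.

\begin{theorem}\label{thm:fixed}
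Fix positive integers $\gamma$ and $d$ with $2^d\ge64(d+1)\gamma^2$. Then $\gamma$-gap $k$-\setcover is \Wone-hard, under deterministic reductions, on instances of primal VC dimension at most $d$.
\end{theorem}

Thus for constant gaps the question of~\cite{LZ26} has a positive answer, with $d=(2+o(1))\log\gamma$ independent of $k$. The theorem also recovers the $2^{o(d)}$ bound of~\cite{KSSU26} from $\FPT\ne\Wone$ alone.

\subsection{Proof Overview}

\subsubsection{Covering by Cluster Centers}
Measure the distance between two sets by the fraction of uncovered elements on which they differ. By Haussler's packing theorem~\cite{Hau95}, a family of VC dimension $d$ can be split into $n^{1/k}$ clusters of radius $O(n^{-1/(kd)})$. There are only $n$ ways to choose $k$ cluster centers, so we can try them all. One choice is close to an optimal cover and leaves only an $O(kn^{-1/(kd)})$ fraction uncovered. After $O_k(1+\lambda)$ such rounds at most $\log n$ elements remain, and dynamic programming finishes.

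Enumerating a few representative sets is the idea behind the approximation schemes for Maximum Coverage of Badanidiyuru, Kleinberg and Lee~\cite{BKL12} and of Kundu et al.~\cite{KSSU26}. Our observation is that for fixed $k$ the error can be made polynomially small. The dual VC dimension then plays no role.

\subsubsection{From \clique to $k$-\setcover via Polynomial Identities}
The reductions of~\cite{LZ26,GR26} defeat a selection of $h$ sets by hashing it into a range of size $\mathrm{poly}(h)$ and creating an element for each rejecting image. An image takes about $h\log h$ bits to describe. This is the source of the factors $\log\log\rho$ and $\log d$.

We replace the list of images by an affine space. Each vertex of the input graph becomes a point of $\F_q^m$, where $q^m$ is polynomial in $n$. A candidate $\kappa$-clique is then a vector of $\kappa m$ coordinates. A \emph{window} is a set of at most $4m$ of these coordinates that contains two whole vertices. A set is an assignment to a window in which these two vertices are adjacent. An element is an identity
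\[
  \sum_{a}P_a=1,
\]
where $P_a$ is a polynomial of degree at most $2\kappa$ in the coordinates of window $a$. A set covers the element if $P_a$ is nonzero at its assignment. The windows of a true clique cover every element, because the sum is nonzero.

For soundness we place the vertices at random, so that quadratic polynomials interpolate arbitrary values on any $m/2$ of them. If the graph has no $\kappa$-clique, products of these quadratics give an identity that is missed by any prescribed $h\le m/4$ sets. This identity is a Nullstellensatz certificate of bounded degree.

Missing a set is one linear condition on the identity. So a random identity escapes $h$ sets with probability at least $q^{-h}$, and we can take $\rho\approx q^h\approx n^{h/m}$. Membership is the nonvanishing of a low-degree polynomial in $4m$ variables, which gives $d=O(m\log\kappa)$. Eliminating $m$ yields $h=\Omega_\kappa(\lambda)$.

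\subsubsection{Templates That Exclude Few Sets}
For Theorem~\ref{thm:fixed} we return to explicit rejecting templates, and arrange that each mentions only $O(\gamma^2)$ sets. Then $s$ elements carry only $O(\gamma^2s)$ different traces, which bounds the VC dimension by about $2\log\gamma$. Short templates suffice for two reasons. First, a selector holding a hash value for every vertex of the clique picks out at most one vertex from each short list. Second, by Lin's constant-gap theorem for \clique~\cite{Lin21}, two of the picked vertices are nonadjacent even if all long lists are ignored.

Such selectors come from the composition of Lin, Ren, Sun and Wang~\cite{LRSW23} and are also used in~\cite{LCLLZ25}. Counting traces of list templates, and starting from gap \clique, both appear in~\cite{KSSU26}.

\subsection{Open Problems}

\paragraph{The leading constant.}
Theorem~\ref{thm:hard} loses an arbitrarily slowly growing function of $k$. We do not prove that ratio $c\log n$ is \Wone-hard for an absolute constant $c>0$.

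\paragraph{Derandomization.}
The reductions of~\cite{LZ26} for \Wone-hardness are deterministic, while the reduction in Theorem~\ref{thm:hard} is not. Can its embedding and its sample of identities be made explicit?

\paragraph{Between \Wone and \Wtwo.}
Our results do not decide whether superconstant gaps are \Wtwo-hard~\cite{LRSW23}. Nor do they locate the exact problem with $(\log n)^2$ elements~\cite{LZ26}.

\subsection{Organization}
Section~\ref{sec:prelim} collects the definitions and cited results. Sections~\ref{sec:alg}, \ref{sec:hard} and~\ref{sec:fixed} prove Theorems~\ref{thm:alg}, \ref{thm:hard} and~\ref{thm:fixed}. Appendix~\ref{app:embedding} constructs the embedding used in Section~\ref{sec:hard}.

\section{Preliminaries}\label{sec:prelim}

We write $[t]=\{1,\dots,t\}$. Sets and elements are indexed, so repetitions are allowed. An instance with no cover has $\opt=\infty$.

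\subsection{Parameterized Problems}

The problem $\kappa$-\clique, which asks whether a graph has $\kappa$ pairwise adjacent vertices, is \Wone-complete. Our reductions run in \FPT time, and the output parameter is a computable function of the input parameter. A \emph{randomized} reduction must, with probability at least $2/3$, output an instance that satisfies the stated restrictions and has the correct answer. Hardness under such reductions excludes \FPT algorithms unless $\kappa$-\clique has a bounded-error randomized \FPT algorithm.

\begin{theorem}[Lin~\cite{Lin21}]\label{thm:lin}
It is \Wone-hard, with parameter $\kappa$, to distinguish graphs with a $\kappa$-clique from graphs in which every clique has fewer than $\kappa/2$ vertices.
\end{theorem}

\subsection{VC Dimension}

The \emph{trace} of a set $S$ on $X\subseteq U$ is $S\cap X$. The family $\Scal$ \emph{shatters} $X$ if all $2^{|X|}$ subsets of $X$ occur as traces. The \emph{primal VC dimension} is the maximum size of such an $X$. The \emph{dual VC dimension} is defined in the same way with sets and elements exchanged.

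\begin{theorem}[Haussler~\cite{Hau95}]\label{thm:haussler}
Let a family of subsets of $R$ have primal VC dimension at most $d$, and let $\delta=j/|R|$ for an integer $1\le j\le|R|$. Any subfamily whose members pairwise differ on at least $\delta|R|$ elements has size at most $\e(d+1)(2\e/\delta)^d$.
\end{theorem}

For $d\ge1$ we have $\e(d+1)\le(2\e)^d$, so this bound is at most $(30/\delta)^d$.

\begin{lemma}\label{lem:copies}
Let $I'$ consist of $t$ disjoint copies of an instance $I$, together with any number of empty sets. Then $\opt(I')=t\cdot\opt(I)$. Each VC dimension of $I'$ exceeds the corresponding dimension of $I$ by at most one.
\end{lemma}
\begin{proof}
The statement about the optimum is clear. A nonempty shattered set $X$ is contained in a member of the family, so it lies in one copy. Fix $e\in X$. Every subset of $X\setminus\{e\}$ is the trace of a set containing $e$, and that set belongs to the same copy. Thus $I$ shatters $|X|-1$ elements. The dual argument is symmetric.
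\end{proof}

\subsection{Algebraic Facts}

\begin{theorem}[R\'onyai, Babai and Ganapathy~\cite{RBG01}]\label{thm:patterns}
Let $f_1,\dots,f_s$ be polynomials of degree at most $D$ in $r$ variables over a field $\F$. As $z$ ranges over $\F^r$, the set $\{t:f_t(z)\ne0\}$ takes at most $\binom{sD+r}{r}$ values.
\end{theorem}

\begin{theorem}[Edmonds~\cite{Edm65}]\label{thm:edmonds}
A finite family of vectors can be split into two linearly independent subfamilies if every subfamily of size $t$ has rank at least $t/2$.
\end{theorem}

\section{Approximating $k$-\setcover in Small VC Dimension}\label{sec:alg}

We first analyze one round. Neither it nor the full algorithm needs to know $d$.

\begin{lemma}\label{lem:round}
Let $(\Scal,U)$ have at most $n$ sets, primal VC dimension at most $d$, and $\opt\le k$, where $d\ge1$. Given a nonempty $R\subseteq U$, one can find in polynomial time at most $k$ sets that leave at most $2^{-\tau}|R|$ elements of $R$ uncovered, where
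\[
  \tau:=\frac{\log n}{kd\log(60k)}.
\]
\end{lemma}
\begin{proof}
We compute two candidates and keep the better one.

The first candidate consists of $k$ greedy choices. Each choice covers at least a $1/k$ fraction of what remains of $R$, so at most $|R|/2$ elements are left.

For the second, define the distance between $S,S'\in\Scal$ to be $|(S\triangle S')\cap R|/|R|$. Select $M:=\lfloor n^{1/k}\rfloor$ \emph{centers} by farthest-first traversal~\cite{Gon85}: the first is arbitrary, and each later center is a set whose distance to the earlier centers is largest. The second candidate is the best of the $M^k\le n$ ordered $k$-tuples of centers.

Let $\delta$ be the largest distance from a member of $\Scal$ to its nearest center. Suppose $\delta>0$. The centers and a set attaining $\delta$ are then $M+1$ sets with pairwise distances at least $\delta$. Applying Theorem~\ref{thm:haussler} to the traces on $R$ gives
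\[
  n^{1/k}<M+1\le(30/\delta)^d .
\]
So in all cases $\delta\le30\cdot2^{-x}$, where $x:=\log n/(kd)$. Replace each set of an optimal cover by its nearest center. Each replacement uncovers at most $\delta|R|$ elements of $R$. Hence the second candidate leaves at most $30k\cdot2^{-x}|R|$ elements.

Put $y:=\log(30k)$. The better candidate shrinks $R$ by a factor of at least $2^{\max\{1,\,x-y\}}$. Finally,
\[
  \max\{1,x-y\}\ge\frac{y\cdot1+(x-y)}{y+1}=\frac{x}{y+1}=\tau. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Apply Lemma~\ref{lem:round} to the set of uncovered elements until at most $\log n$ of them remain. Since $|U|\le\rho\log n$, the number of rounds is at most
\[
  \Bigl\lceil\frac{\log\rho}{\tau}\Bigr\rceil\le1+\lambda k\log(60k).
\]
The remaining elements have at most $n$ subsets. As in~\cite{LZ26}, dynamic programming over these subsets finds an optimal cover of the remainder, which has at most $k$ sets. The size bound follows. Every round at least halves the number of uncovered elements, so the running time is polynomial.
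\end{proof}

\section{Matching Inapproximability of $k$-\setcover}\label{sec:hard}

\subsection{Interpolating Embeddings}

\begin{definition}
A map $v\mapsto p_v$ from a finite set $V$ to $\F_q^m$ is \emph{$s$-interpolating} if the following holds. For every $L\subseteq V$ with $|L|\le s$ and every $v\in L$, some polynomial $\ell_v$ of degree at most $2$ satisfies $\ell_v(p_v)=1$ and $\ell_v(p_w)=0$ for all $w\in L\setminus\{v\}$.
\end{definition}

The next lemma is proved in Appendix~\ref{app:embedding}.

\begin{lemma}\label{lem:embedding}
Let $|V|=\nu\ge20$ and $q^m\ge\nu^{16}$. A uniformly random map $V\to\F_q^m$ is $(m/2)$-interpolating with probability at least $0.99$.
\end{lemma}

\subsection{From \clique to $k$-\setcover}

\begin{theorem}\label{thm:reduction}
There is a randomized algorithm that receives a graph $G=(V,E)$ with $\nu\ge20$ vertices, an integer $\kappa\ge4$, a positive multiple $m$ of $\kappa$, an integer $1\le h\le m/4$, and a power of two $q\ge16$ with $q^m\ge\nu^{16}$. Put
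\[
  K:=\binom\kappa2\binom{\kappa^2}{2\kappa},\qquad
  N:=K\nu^2q^{2m},\qquad
  u:=2hq^h\lceil\ln N\rceil .
\]
The algorithm outputs a \setcover instance with the following properties.
\begin{itemize}
\item \emph{(Size.)} There are at most $N$ sets and exactly $u$ elements.
\item \emph{(Completeness.)} If $G$ has a $\kappa$-clique, then $\opt\le K$.
\item \emph{(Soundness.)} If $G$ has no $\kappa$-clique, then $\opt>h$ with probability at least $0.98$.
\item \emph{(VC dimensions.)} The primal VC dimension is at most $56m\log\kappa$. With probability at least $0.99$, the dual VC dimension is less than $8m$.
\item \emph{(Running time.)} The algorithm takes time $\bigl(Nu(4m+1)^{2\kappa}\bigr)^{O(1)}$.
\end{itemize}
\end{theorem}

\paragraph{The construction.}
Choose a uniformly random map $v\mapsto p_v$ from $V$ to $\F_q^m$. Let $x_1,\dots,x_\kappa$ be disjoint vectors of $m$ variables each. Cut each $x_i$ into $\kappa$ \emph{blocks} of $m/\kappa$ variables, for a total of $\kappa^2$ blocks.

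A \emph{window} is a triple $a=(i,j,B)$, where $1\le i<j\le\kappa$ and $B$ is a set of $2\kappa$ blocks. There are $K$ windows. Let $W_a$ consist of the variables in $x_i$, in $x_j$, and in the blocks of $B$. Then $|W_a|\le4m$.

Let $\Pcal$ be the set of tuples $P=(P_a)_a$ such that each $P_a$ is a polynomial over $\F_q$ of degree at most $2\kappa$ in the variables $W_a$, and
\begin{equation}\label{eq:identity}
  \sum_aP_a=1
\end{equation}
as a formal polynomial. This is a nonempty affine space over $\F_q$. The instance is defined as follows.
\begin{itemize}
\item The universe consists of $u$ independent uniform samples from $\Pcal$.
\item There is a set $S_{a,v,w,z}$ for every window $a=(i,j,B)$, every ordered pair $(v,w)$ with $vw\in E$, and every assignment $z\in\F_q^{W_a}$ that gives $x_i$ the value $p_v$ and $x_j$ the value $p_w$.
\item The set $S_{a,v,w,z}$ contains the element $P$ exactly when $P_a(z)\ne0$.
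\end{itemize}

Once $a,v,w$ are fixed, at most $2m$ coordinates of $z$ are free, so there are at most $N$ sets. The space $\Pcal$ is given by explicit linear equations in at most $K(4m+1)^{2\kappa}$ coefficients, and can be sampled by Gaussian elimination. This proves the size and time bounds.

\paragraph{Completeness.}
Let $v_1,\dots,v_\kappa$ form a clique, and put $x_i:=p_{v_i}$. For each window $a=(i,j,B)$, choose the set $S_{a,v_i,v_j,z}$, where $z$ is the restriction of this assignment to $W_a$. Evaluating~\eqref{eq:identity} shows that every $P\in\Pcal$ has $P_a(z)\ne0$ for one of these $K$ sets.

\paragraph{Soundness.}
The main step produces one identity that a given small family misses.

\begin{claim}\label{clm:certificate}
Suppose $G$ has no $\kappa$-clique and the embedding is $(m/2)$-interpolating. For every family $\Ccal$ of at most $h$ sets, some $P\in\Pcal$ satisfies $P_a(z)=0$ for all $S_{a,v,w,z}\in\Ccal$.
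\end{claim}
\begin{proof}
Let $L$ consist of all vertices $v$ and $w$ that occur in the indices of sets in $\Ccal$. Then $|L|\le2h\le m/2$, so the interpolating polynomials $\ell_v$ exist for $v\in L$. Introduce an extra symbol $*$ and put $\ell_*:=1-\sum_{v\in L}\ell_v$. This polynomial has degree at most $2$ and vanishes at $p_w$ for every $w\in L$. We have the formal identity
\begin{equation}\label{eq:expand}
  1=\prod_{l=1}^\kappa\ \sum_{v\in L\cup\{*\}}\ell_v(x_l)
   =\sum_{(v_1,\dots,v_\kappa)\in(L\cup\{*\})^\kappa}\ \prod_{l=1}^\kappa\ell_{v_l}(x_l).
\end{equation}
We distribute the right-hand side among the windows, starting with all $P_a=0$.

Consider one tuple $(v_1,\dots,v_\kappa)$. It is not a clique, so we can choose $i<j$ such that $v_iv_j$ is not an edge. This includes the cases in which $v_i=v_j$ or one of them is $*$. Expand $\prod_{l\ne i,j}\ell_{v_l}(x_l)$ as a sum of scalar multiples of monomials. Each such term $\mu$ has degree at most $2\kappa-4$, so its variables lie in some set $B$ of $2\kappa$ blocks. Choose such a $B$ and add
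\begin{equation}\label{eq:term}
  \mu\cdot\ell_{v_i}(x_i)\,\ell_{v_j}(x_j)
\end{equation}
to $P_{(i,j,B)}$. This polynomial has degree at most $2\kappa$ and uses only variables of the window $(i,j,B)$. After all tuples have been processed, \eqref{eq:expand} shows that $P\in\Pcal$.

Now take $S_{a,v,w,z}\in\Ccal$ with $a=(i,j,B)$. The polynomial $P_a$ is a sum of terms of the form~\eqref{eq:term}. At $z$, each has the factor $\ell_{v_i}(p_v)\,\ell_{v_j}(p_w)$. Since $v,w\in L$, this factor is zero unless $(v_i,v_j)=(v,w)$. That equality is impossible, because $vw$ is an edge and $v_iv_j$ is not. Hence $P_a(z)=0$.
\end{proof}

Suppose $G$ has no $\kappa$-clique. Fix an $(m/2)$-interpolating embedding and a family $\Ccal$ of at most $h$ sets. The conditions $P_a(z)=0$ for the members of $\Ccal$ are at most $h$ linear equations on $\Pcal$. By Claim~\ref{clm:certificate} they have a solution, so their solutions make up at least a $q^{-h}$ fraction of $\Pcal$. The probability that $\Ccal$ covers all $u$ samples is therefore at most
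\[
  (1-q^{-h})^u\le N^{-2h}.
\]
There are at most $N^h$ nonempty families of at most $h$ sets. A union bound and Lemma~\ref{lem:embedding} show that $\opt\le h$ with probability at most $0.01+1/N\le0.02$.

\subsection{VC Dimensions of the Reduction}

The following two claims complete the proof of Theorem~\ref{thm:reduction}. Both use the estimate $K\le\kappa^{4\kappa+2}\le\kappa^{5m}$.

\begin{claim}
The primal VC dimension is at most $56m\log\kappa$.
\end{claim}
\begin{proof}
Suppose the elements $P^1,\dots,P^s$ are shattered. For a fixed window $a$, the trace of $S_{a,v,w,z}$ records which of $P^1_a,\dots,P^s_a$ are nonzero at $z$. Write $\sigma:=s/(4m)$. Summing the bound of Theorem~\ref{thm:patterns} over the windows gives
\[
  2^s\le K\binom{2\kappa s+4m}{4m}\le\kappa^{5m}\bigl(\e(1+2\kappa\sigma)\bigr)^{4m}.
\]
If $\sigma<4$, the claim is immediate. Otherwise $\sigma\le2^{\sigma/2}$, and taking $4m$-th roots gives
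\[
  2^\sigma\le9\kappa^3\sigma\le\kappa^7\,2^{\sigma/2}.
\]
Thus $\sigma\le14\log\kappa$.
\end{proof}

\begin{claim}
For every embedding, the dual VC dimension is less than $8m$ with probability at least $0.99$.
\end{claim}
\begin{proof}
Since $m\ge4$ and $q\ge16$, we have $K\le m^{5m}\le q^{2m^2}$. Together with $\nu^2\le q^m$, this gives $N\le q^{3m^2}$. Also $\frac32m^3\le4^m\le q^{m/2}$, so
\[
  u\le\tfrac m2\,q^{m/4}\cdot3m^2\log q\le q^{3m/4+1}\le q^m .
\]

Put $s:=8m$ and fix $s$ sets. Their evaluations $P\mapsto P_a(z)$ form an affine map $\Pcal\to\F_q^s$. If the sets are shattered by the universe, the image of this map contains $0$ and a nonzero multiple of each unit vector. We may therefore assume that the map is onto, so that a uniform $P$ has a uniform image.

A sample then lies in at most $s/2$ of the sets with probability at most $2^sq^{-s/2}\le q^{-s/4}=q^{-2m}$. Shattering requires at least $2^{s-1}$ such samples. This has probability at most
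\[
  (uq^{-2m})^{2^{s-1}}\le q^{-m2^{8m-1}}\le q^{-25m^3}.
\]
There are at most $N^s\le q^{24m^3}$ choices of the $s$ sets, and a union bound finishes the proof.
\end{proof}

\subsection{\Wone-Hardness of $k$-\setcover}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $(G,\kappa)$ be an instance of \clique. We may assume $\kappa\ge4$. Define $K$ as in Theorem~\ref{thm:reduction}, and note that $K\ge\kappa$. Compute a positive integer $t$, depending only on $\kappa$, such that $k:=tK$ satisfies
\[
  g(k)\ge2000K\log\kappa .
\]
Add isolated vertices until $G$ has $\nu\ge\max\{20,k,n_*(k)\}$ vertices. Put $n:=\nu^{40}$, and evaluate $d$, $\rho$ and $\lambda$ at $(k,n)$. Because $\rho\le n$, we have $d\ge\lambda\ge2000K\log\kappa$.

\emph{Choice of parameters.}
Let $m$ be the largest multiple of $\kappa$ with $60m\log\kappa\le d$. Since $d\ge60\kappa\log\kappa$ and $d\le\log n$,
\[
  \frac{d}{120\log\kappa}\le m\le\frac{\log n}{120}=\frac{\log\nu}{3}.
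\]
Let $q$ be the least power of two with $q^m\ge\nu^{16}$. Then $q\ge16$ and $q^m\le2^m\nu^{16}\le\nu^{17}\le n$. Finally, let
\[
  h:=\Bigl\lfloor\frac{m\log\rho}{8\log n}\Bigr\rfloor .
\]
The quantity inside the floor is at least $\lambda/(960\log\kappa)$, which exceeds $1$. Hence
\begin{equation}\label{eq:gap}
  h\ge\frac{\lambda}{1920\log\kappa}\ge\frac{K\lambda}{g(k)}.
\end{equation}
We also have $1\le h\le m/8$, $q^h\le n^{h/m}\le\rho^{1/8}$, and $2h\le\frac14\log\rho\le\rho^{1/4}$.

\emph{The instance.}
Run the algorithm of Theorem~\ref{thm:reduction} once and take $t$ disjoint copies of its output. The number of sets is at most $tN\le k\nu^{36}\le n$. Add empty sets until there are exactly $n$. Using $t\le k\le\rho^{1/2}$, the number of elements is
\[
  tu\le\rho^{1/2}\cdot\rho^{1/4}\cdot\rho^{1/8}\cdot\lceil\ln n\rceil\le\rho\log n .
\]
By Lemma~\ref{lem:copies}, the primal VC dimension is at most $56m\log\kappa+1\le d$. With probability at least $0.99$, the dual VC dimension is at most $8m\le d$.

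If $G$ has a $\kappa$-clique, then $\opt\le tK=k$. Otherwise, with probability at least $0.98$, inequality~\eqref{eq:gap} gives
\[
  \opt>th\ge\frac{\lambda}{g(k)}\cdot k .
\]
The reduction runs in \FPT time, because $m\le\log n$ and $(\log n)^{O(\kappa)}\le f(\kappa)\,n$ for a computable $f$.
\end{proof}

\section{Inapproximability of $k$-\setcover with Fixed VC Dimension}\label{sec:fixed}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $G=(V,E)$ and $\kappa$ be an instance of the problem in Theorem~\ref{thm:lin}, with $|V|=\nu$. Put
\[
  r:=4\gamma,\qquad J:=r^2\kappa^2,\qquad k:=2J .
\]
Let $q$ be the least power of two that is at least $\max\{\nu^{1/\kappa},J\}$. Assign to the vertices distinct polynomials of degree less than $\kappa$ over $\F_q$, and fix $J$ distinct field elements. For $j\in[J]$, let $\phi_j(v)$ be the value of the polynomial of $v$ at the $j$-th field element. Two distinct vertices have the same image under fewer than $\kappa$ of the maps $\phi_j$.

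\emph{The construction.}
The sets are divided into $k$ \emph{groups}. For $c\in[J/\kappa]$ and $i\in[\kappa]$, the group $A_{c,i}$ has one set for each label $v\in V$. For $j\in[J]$, the group $B_j$ has one set for each label $b\in\F_q^\kappa$.

A \emph{template} is a tuple $(c,j,T,I,(T_i)_{i\in I})$ with $c\in[J/\kappa]$, $j\in[J]$, and
\[
  T\subseteq\F_q^\kappa,\quad |T|\le r,\qquad
  I\subseteq[\kappa],\quad |I|\le2r,\qquad
  T_i\subseteq V,\quad |T_i|\le r .
\]
It is \emph{rejecting} if there is no choice of $b\in T$ and of pairwise adjacent vertices $v_i\in T_i$, for $i\in I$, such that $\phi_j(v_i)=b_i$ for all $i\in I$.

The elements are the rejecting templates. Such an element belongs to the sets of $B_j$ whose labels are outside $T$. For each $i\in I$, it also belongs to the sets of $A_{c,i}$ whose labels are outside $T_i$. It belongs to no other set.

Since $q^\kappa\le2^\kappa(\nu+J^\kappa)$, the instance can be built in time $f(\kappa)\,\nu^{O(r^2)}$. This is \FPT time because $r$ is a constant.

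\emph{Completeness.}
Let $v_1,\dots,v_\kappa$ form a clique. Choose the label $v_i$ in every $A_{c,i}$, and the label $b^j:=(\phi_j(v_1),\dots,\phi_j(v_\kappa))$ in every $B_j$. A template missed by these $k$ sets would have $b^j\in T$ and $v_i\in T_i$ for all $i\in I$. It would then not be rejecting.

\emph{Soundness.}
Suppose every clique of $G$ has fewer than $\kappa/2$ vertices. Let $\Ccal$ be a family of at most $\gamma k=rJ/2$ sets. We find an element that $\Ccal$ misses.

By averaging, for some $c$ the groups $A_{c,1},\dots,A_{c,\kappa}$ contain at most $r\kappa/2$ members of $\Ccal$ in total. Let $T_i$ be the set of labels chosen in $A_{c,i}$, and call $i$ \emph{light} if $|T_i|\le r$. More than $\kappa/2$ indices are light.

Fewer than $J/2$ of the groups $B_j$ contain more than $r$ members of $\Ccal$. The number of $j$ for which $\phi_j$ fails to be injective on some light $T_i$ is at most $\kappa\binom r2\kappa<J/2$. We can therefore fix $j$ such that $\phi_j$ is injective on every light $T_i$, and the set $T$ of labels chosen in $B_j$ has size at most $r$.

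For each $b\in T$ we define a set $I_b$ of at most two light indices.
\begin{itemize}
\item If some light $i$ has no $v\in T_i$ with $\phi_j(v)=b_i$, put $I_b:=\{i\}$.
\item Otherwise each light $i$ has exactly one such vertex $v_i$. There are more than $\kappa/2$ light indices, so two of these vertices, $v_i$ and $v_{i'}$, are equal or nonadjacent. Put $I_b:=\{i,i'\}$.
\end{itemize}
Let $I:=\bigcup_{b\in T}I_b$, so that $|I|\le2r$. For every $b\in T$, the indices in $I_b$ already rule out pairwise adjacent vertices $v_i\in T_i$ with $\phi_j(v_i)=b_i$. Hence $(c,j,T,I,(T_i)_{i\in I})$ is a rejecting template. By the choice of $T$ and the $T_i$, no member of $\Ccal$ contains it.

\emph{VC dimension.}
Say that a template \emph{involves} the group $B_j$ and the groups $A_{c,i}$ with $i\in I$. Say that it \emph{excludes} the sets in these groups whose labels lie in $T$ or $T_i$, respectively. Each template involves at most $2r+1$ groups and excludes at most $2r^2+r$ sets.

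Fix $s:=d+1$ elements. If a set is excluded by none of them, its trace consists exactly of those elements that involve its group. This trace depends only on the group, and it is empty if the group is not involved. The number of traces is thus at most
\[
  1+s(2r+1)+s(2r^2+r)\le1+3r^2s\le64\gamma^2(d+1)\le2^d<2^s .
\]
So no $d+1$ elements are shattered.
\end{proof}

\paragraph{AI methodology.}
The proofs and the text of this paper were produced by an AI system. They have not been refereed.

\begin{thebibliography}{LCLLZ25}
\small

\bibitem[BG95]{BG95}
H.~Br\"onnimann and M.~T. Goodrich. Almost optimal set covers in finite VC-dimension. \emph{Discrete \& Computational Geometry}, 14, 1995.

\bibitem[BKL12]{BKL12}
A.~Badanidiyuru, R.~Kleinberg, and H.~Lee. Approximating low-dimensional coverage problems. In \emph{SoCG}, 2012.

\bibitem[CCH09]{CCH09}
C.~Chekuri, K.~L. Clarkson, and S.~Har-Peled. On the set multi-cover problem in geometric settings. In \emph{SoCG}, 2009.

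\bibitem[CL16]{CL16}
Y.~Chen and B.~Lin. The constant inapproximability of the parameterized dominating set problem. In \emph{FOCS}, 2016.

\bibitem[DS14]{DS14}
I.~Dinur and D.~Steurer. Analytical approach to parallel repetition. In \emph{STOC}, 2014.

\bibitem[Edm65]{Edm65}
J.~Edmonds. Minimum partition of a matroid into independent subsets. \emph{Journal of Research of the National Bureau of Standards}, 69B, 1965.

\bibitem[Fei98]{Fei98}
U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{Journal of the ACM}, 45(4), 1998.

\bibitem[Gon85]{Gon85}
T.~F. Gonzalez. Clustering to minimize the maximum intercluster distance. \emph{Theoretical Computer Science}, 38, 1985.

\bibitem[GR26]{GR26}
V.~Guruswami and X.~Ren. Almost optimal FPT inapproximability for $k$-SetCover. arXiv:2609.19685, 2026.

\bibitem[Gur11]{Gur11}
V.~Guruswami. Linear-algebraic list decoding of folded Reed--Solomon codes. In \emph{CCC}, 2011.

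\bibitem[Hau95]{Hau95}
D.~Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{Journal of Combinatorial Theory, Series A}, 69(2), 1995.

\bibitem[Joh74]{Joh74}
D.~S. Johnson. Approximation algorithms for combinatorial problems. \emph{Journal of Computer and System Sciences}, 9(3), 1974.

\bibitem[Kar26]{Kar26}
Karthik C.~S. Manuscript, 2026, as reported in \cite{LZ26,GR26}.

\bibitem[KLM19]{KLM19}
Karthik C.~S., B.~Laekhanukit, and P.~Manurangsi. On the parameterized complexity of approximating dominating set. \emph{Journal of the ACM}, 66(5), 2019.

\bibitem[KSSU26]{KSSU26}
M.~Kundu, S.~Saha, S.~Saurabh, and A.~Upasana. Fixed budget vs.\ covering target: the partial set cover boundary for bounded VC-dimension. arXiv:2608.03801, 2026.

\bibitem[LCLLZ25]{LCLLZ25}
Y.~Liu, Y.~Chen, S.~Li, B.~Lin, and X.~Zheng. On Average Baby PIH and its applications. In \emph{STACS}, 2025.

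\bibitem[Lin19]{Lin19}
B.~Lin. A simple gap-producing reduction for the parameterized set cover problem. In \emph{ICALP}, 2019.

\bibitem[Lin21]{Lin21}
B.~Lin. Constant approximating $k$-clique is W[1]-hard. In \emph{STOC}, 2021.

\bibitem[Lov75]{Lov75}
L.~Lov\'asz. On the ratio of optimal integral and fractional covers. \emph{Discrete Mathematics}, 13, 1975.

\bibitem[LRSW23]{LRSW23}
B.~Lin, X.~Ren, Y.~Sun, and X.~Wang. Constant approximating parameterized $k$-SetCover is W[2]-hard. In \emph{SODA}, 2023.

\bibitem[LZ26]{LZ26}
B.~Lin and X.~Zheng. Near-logarithmic inapproximability of parameterized set cover. arXiv:2609.19623, 2026.

\bibitem[Ope26]{Ope26}
OpenAI. The exponential time hypothesis is false. Preprint, October 2026.

\bibitem[RBG01]{RBG01}
L.~R\'onyai, L.~Babai, and M.~K. Ganapathy. On the number of zero-patterns of a sequence of polynomials. \emph{Journal of the AMS}, 14(3), 2001.

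\end{thebibliography}

\appendix
\section{Construction of Interpolating Embeddings}\label{app:embedding}

The first half of the proof is the usual union bound showing that a random set is subspace-evasive; see, for example,~\cite{Gur11}.

\begin{proof}[Proof of Lemma~\ref{lem:embedding}]
Fix $v\in V$ and $T\subseteq V\setminus\{v\}$ of size $t$, where $1\le t\le m/2$. The vectors $p_w-p_v$, for $w\in T$, are independent and uniform in $\F_q^m$. Reveal them one at a time. Whatever the earlier vectors are, the next one lies in their span with probability at most $q^{t-m}\le q^{-m/2}$. If the rank is less than $t/2$, this happens more than $t/2$ times. The probability of that event is at most
\[
  2^tq^{-mt/4}\le(2\nu^{-4})^t .
\]
There are at most $\nu^{t+1}\le\nu^{2t}$ pairs $(v,T)$ with $|T|=t$. So, except with probability at most
\[
  \sum_{t\ge1}(2\nu^{-2})^t\le4\nu^{-2}\le0.01,
\]
every such family of difference vectors has rank at least $|T|/2$.

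Assume this holds, and let $v\in L\subseteq V$ with $|L|\le m/2$. By Theorem~\ref{thm:edmonds}, we can split $L\setminus\{v\}$ into $T_1$ and $T_2$ so that, for each $c\in\{1,2\}$, the vectors $p_w-p_v$ with $w\in T_c$ are linearly independent. Choose a linear form $\psi_c$ that equals $1$ on all of these vectors. Then
\[
  \ell_v(x):=\bigl(1-\psi_1(x-p_v)\bigr)\bigl(1-\psi_2(x-p_v)\bigr)
\]
has degree at most $2$, equals $1$ at $p_v$, and vanishes at $p_w$ for every other $w\in L$.
\end{proof}

\end{document}
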